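# Flow Time Plus Energy on Networks of Speed-Scalable Servers

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the optimal competitive ratio of worst-case network speed scaling up to a factor that tends to one as the energy exponent grows. In this problem, jobs arrive over time, and each must pass through the servers of one of its allowed routes. A server running at speed $s$ consumes power $s^\alpha$. The scheduler chooses routes, schedules and speeds online, and pays the weighted flow time plus the energy. Earlier worst-case guarantees, due to Vaze and Nair, hold for special topologies or depend on the network. Khanna recently removed this dependence for stochastic arrivals.

For adversarial arrivals, we give a deterministic primal-dual algorithm that is $(1+o(1))\alpha^\alpha$-competitive on every network, for arbitrary weights and workloads. We also show that, for every $\alpha>1$, no randomized algorithm has a ratio below $\alpha^\alpha$, even for unit jobs on acyclic networks of identical servers. For $\alpha=2$, the optimal ratio lies between $4$ and $3+2\sqrt2$.

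## 1 Introduction

A request to a large computing service is seldom handled by a single machine. It passes through a sequence of servers, and often several such sequences are available. The operator pays for the energy of all these servers, while the customer notices only the total delay. Speed scaling lets the operator trade one cost against the other. In a network, however, each decision has effects further downstream. A route that looks cheap when a job enters it may be crowded by the time the job has travelled halfway.

How much does it cost, then, not to know the future? In particular, must this cost grow with the size and shape of the network? We show that it need not, and we identify its dependence on the power function. Our starting point is the method that Kling and Pietrzyk [14] used for profitable deadline scheduling. It commits each job greedily at the current marginal energy prices, and then inserts these prices, discounted by $\delta=\alpha^{1-\alpha}$, into the Lagrangian dual function.

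**Related Work.**

Albers and Fujiwara [1] introduced the objective of flow time plus energy. On one server, the unweighted problem has a 2-competitive algorithm, by work of Bansal, Chan, and Pruhs [5] and Andrew, Lin, and Wierman [2]. If every route consists of a single operation, our problem becomes scheduling on unrelated machines. For that case, Devanur and Huang [10] obtained the ratio $O(\alpha/\log\alpha)$ and a matching lower bound.

Vaze and Nair [18, 19] initiated the study of networks (see also the summary in [13]). For adversarial arrivals of unit-size jobs, they gave constant ratios for servers in series, namely 18 for $\alpha=2$, and for parallel paths of equal length. Their bounds for other networks depend on the diversity of the paths and on the number of flows that share a server. Khanna [13] proved network-independent bounds for Poisson arrivals and exponentially distributed workloads. That analysis rests on the product form of the stationary distribution and does not cover adversarial inputs.

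Greedy assignment under polynomial costs is well understood when there is no time axis. Awerbuch et al. [3] and Caragiannis [8] studied it for load balancing. Thang [17] and Li, Li, and Nagarajan [16] treat more general requests. The dual analysis in [14] builds on that of Gupta, Krishnaswamy, and Pruhs [11], who obtained the ratio $\alpha^\alpha$ for *fractional* assignments.

**Our Contribution.**

Let $R(\alpha)$ be the best competitive ratio that can be guaranteed on all networks. For both deterministic and randomized algorithms, we prove

$$\alpha^\alpha\le R(\alpha)\le\bigl(1+O(\alpha^{2-\alpha/4})\bigr)\,\alpha^\alpha .$$

The lower bound holds for every $\alpha>1$, and the upper bound is asymptotic in $\alpha$. So the size of the network does not matter, but passing from one stage to many raises the ratio from $\Theta(\alpha/\log\alpha)$ to about $\alpha^\alpha$. We also record the bound $R(\alpha)\le(2^{1/\alpha}-1)^{-\alpha}$ for all $\alpha>1$. It is a direct adaptation of [3, 8] and exceeds $\alpha^\alpha$ by a factor exponential in $\alpha$.

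The obstacle to the sharp upper bound is that a job cannot be split, either among routes or among the servers of a route. We use the discount $\delta$ a second time, to pay for stretching jobs by the factor $1/\delta$. Stretched jobs behave almost like fractional ones, and we arrange the prices so that stretching costs almost no energy. Two tools are borrowed: initial delays, as in Leighton, Maggs, and Rao [15], and the maximal inequality, which Bansal, Kimbrel, and Pruhs [6] brought to speed scaling.

The obstacle to the lower bound is that there are no deadlines, so an algorithm may wait, collect jobs and revise its plans. We build a network in which none of this helps. Into it we embed the nested adversary of Azar, Naor, and Rom [4], with the workload profile $n^{-1/\alpha}$ known from [6] and, for load balancing with $\alpha=2$, from Borst and Kashaev [7]. The same network shows that no constant speed augmentation gives a constant ratio for total flow time in packet routing. On unrelated machines, by contrast, speed $1+\varepsilon$ suffices [9].

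## 2 Model & Preliminaries

There is a finite set $V$ of servers. A server at speed $s$ consumes power $s^\alpha$, where $\alpha>1$. Power functions $\gamma_vs^\alpha$ reduce to this case by multiplying all work at $v$ by $\gamma_v^{1/\alpha}$.

Job $j$ has a release time $r_j$, a weight $w_j>0$, and a finite nonempty set of allowed *routes*. Jobs are numbered in order of release. A route $\rho$ is a finite sequence of *operations*, each consisting of a server and a positive amount of work. We write $p_v(\rho)$ for its total work at $v$, and $p(\rho)=\sum_vp_v(\rho)$.

A *plan* $x$ for job $j$ consists of an allowed route, times $r_j=t_0<\dots<t_h$, and rates $x_v(t)\ge0$. During $[t_{i-1},t_i)$, only the server of the $i$-th operation has a nonzero rate, and this rate integrates to the work of that operation. All rates vanish outside $[t_0,t_h)$. The flow time of the plan is $F(x)=t_h-r_j$.

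For functions $f,f'$ of a server and a time, let

$$\langle f,f'\rangle=\sum_v\int f_v(t)f'_v(t)\,dt,\qquad \mathcal E(f)=\sum_v\int \bigl(f_v(t)\bigr)_+^\alpha\,dt,$$

where $y_+=\max(y,0)$. A *schedule* has one plan $x_j$ per job, and its cost is

$$\sum_jw_jF(x_j)+\mathcal E\Bigl(\sum_jx_j\Bigr).$$

As in [13], a server may thus divide its speed among the jobs present. Our algorithms use piecewise constant rates, so preemption can replace this sharing.

An online algorithm learns the weight and routes of a job at its release. Its rates before time $t$ depend only on the jobs released before $t$. It may choose a route hop by hop, provided that the final sequence is allowed. It is *$c$-competitive* if its expected cost on every fixed input is at most $c\cdot\mathrm{OPT}$, where OPT is the infimum of the costs of all schedules.

A job occupies one server at a time. Jensen's inequality therefore gives, for every plan $x$ with route $\rho$,

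$$\mathcal E(x)\ge p(\rho)^\alpha F(x)^{1-\alpha}.\tag{1}$$

### 2.1 The Program and Its Dual Function

For $\beta\ge0$, consider minimizing $\sum_j\bigl(w_jF(x_j)+\beta\mathcal E(x_j)\bigr)+\mathcal E(s)$ subject to $\sum_jx_j\le s$. The $\beta$-term charges each job for the energy it would need on its own. Attach a multiplier $\lambda_v(t)\ge0$ to each constraint, and let $q=\alpha/(\alpha-1)$. The speeds can be minimized out of the Lagrangian, because

$$\min_{s\ge0}\,(s^\alpha-\lambda s)=-(\alpha-1)(\lambda/\alpha)^q.\tag{2}$$

The dual function is therefore

$$g_\beta(\lambda)=\sum_j\ \inf_{x\text{ plan for }j}\bigl(w_jF(x)+\beta\mathcal E(x)+\langle\lambda,x\rangle\bigr)-(\alpha-1)\,\|\lambda/\alpha\|_q^q,$$

where the norm is taken over servers and time.

▶ **Proposition 1.** *For all $\lambda\ge0$, we have $g_\beta(\lambda)\le(1+\beta)\,\mathrm{OPT}$.*

**Proof.** Insert the plans of any schedule, and let $s=\sum_jx_j$. Then $\sum_j\mathcal E(x_j)\le\mathcal E(s)$. By (2), $\langle\lambda,s\rangle-(\alpha-1)\|\lambda/\alpha\|_q^q\le\mathcal E(s)$. ◀

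### 2.2 Estimates for the Power Function

For $\theta\in(0,1)$, define $\mu=(1+\theta)^{\alpha-1}$ and $K=(1+1/\theta)^{\alpha-1}$.

▶ **Proposition 2.** *Let $x\ge0$.*

*(a) For real $y$, we have $(y+x)_+^\alpha-y_+^\alpha\le\mu\alpha y_+^{\alpha-1}x+\alpha Kx^\alpha$.*

*(b) For $y\ge0$, we have $(y+x)^\alpha\le\mu y^\alpha+Kx^\alpha$.*

**Proof.** (a) The left side is at most $\alpha(y_++x)^{\alpha-1}x$, and $y_++x\le\max\{(1+\theta)y_+,(1+1/\theta)x\}$.

(b) The point $y+x$ is the convex combination of $(1+\theta)y$ and $(1+1/\theta)x$ with weights $1/(1+\theta)$ and $\theta/(1+\theta)$. ◀

For $f\ge0$ on the real line, let $\mathcal Mf(t)$ be the supremum of the averages of $f$ over intervals containing $t$. The Hardy–Littlewood theorem [12] states that each of the two one-sided maximal operators has norm at most $q/(q-1)=\alpha$ on $L^q$. Since $\mathcal M$ is bounded by their sum,

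$$\|\mathcal Mf\|_q\le2\alpha\|f\|_q.\tag{3}$$

We apply $\mathcal M$ to each server separately.

## 3 An Online Primal-Dual Algorithm with Reservations

We begin with a simple rule that is already independent of the network, and then refine it.

**The Plain Greedy Rule.**

Let $Y$ be the sum of the plans chosen so far. GREEDY gives an arriving job $j$ a plan that minimizes $w_jF(x)+\mathcal E(Y+x)$, and never changes it.

Such a plan exists. For a fixed route and fixed times $t_i$, the best rates come from water-filling on top of the step function $Y$. Their cost is continuous in the $t_i$, and it diverges if an interval shrinks to a point or $t_h\to\infty$.

▶ **Proposition 3.** *For every $\alpha>1$, GREEDY is $(2^{1/\alpha}-1)^{-\alpha}$-competitive.*

**Proof.** We follow [3, 8]. Let $Y$ be the final speed, and let $F$ and $E=\mathcal E(Y)$ be the weighted flow time and energy of GREEDY. Take any schedule, with plans $x_j^*$, speed $s^*$, and corresponding costs $F^*$ and $E^*$.

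When $j$ arrived, GREEDY could have chosen $x_j^*$. By convexity, this would have increased the energy by at most

$$\mathcal E\Bigl(Y+\sum_{i\le j}x_i^*\Bigr)-\mathcal E\Bigl(Y+\sum_{i<j}x_i^*\Bigr).$$

Summing over $j$ gives $F+E\le F^*+\mathcal E(Y+s^*)-E$. Proposition 2(b) turns this into $F+(2-\mu)E\le F^*+KE^*$.

For $\theta=2^{1/\alpha}-1$, we have $2-\mu=\mu\theta\le1$ and $K=\mu\theta^{1-\alpha}\ge1$. Hence $F+E\le\theta^{-\alpha}(F^*+E^*)$. ◀

**The Reservation Algorithm.**

Our main algorithm, RESERVE, maintains a *reserved load* $L$ in addition to the actual speed $Y$. Both are initially zero, and prices are computed from $L$ alone. From now on, let

$$\theta=\alpha^{-\alpha/4},\qquad \nu=\frac{\mu}{1-\theta},\qquad \kappa=\alpha K+\alpha K^2\theta^{1-\alpha}.$$

A *reservation* for job $j$ is an allowed route $\rho$ together with a duration $D>0$. Its load $z$ equals $p_v(\rho)/D$ on each server $v$ throughout $[r_j,r_j+D)$, and is zero elsewhere. Its *bill* is

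$$w_jD\;+\;\kappa\,p(\rho)^\alpha D^{1-\alpha}\;+\;\langle\alpha L^{\alpha-1},z\rangle.\tag{4}$$

The three terms charge for delay, for the indivisibility of the job, and for energy at the current marginal prices.

A reservation uses all its servers at once, so it is not a plan. For $u\in[0,(1-\theta)D]$, let $x^u$ be the plan that waits until $r_j+u$ and then traverses $\rho$ without pause at rate $p(\rho)/(\theta D)$. This plan ends by time $r_j+D$.

> **Listing 1.** Algorithm RESERVE, on the arrival of job $j$.
>
> 1. Choose a reservation $(\rho,D)$ of minimum bill, and add its load $z$ to $L$.
> 2. Choose $u\in[0,(1-\theta)D]$ to minimize $\mathcal E(Y+x^u-\nu L)$.
> 3. Commit job $j$ to the plan $x^u$, and add $x^u$ to $Y$.

Both minima exist. The objectives are continuous in $D$ and $u$ respectively, and the bill diverges as $D\to0$ or $D\to\infty$.

**Why Reservations Start at the Release Time.**

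When job $j$ arrives, every earlier reservation has already begun. The current function $L_v$ is therefore nonincreasing on $[r_j,\infty)$, so later times never have higher prices. This is what makes stretching cheap. The actual speed $Y$ lacks this property, since it contains operations planned for the distant future.

## 4 Analysis

Our main result is the following.

▶ **Theorem 4.** *As $\alpha\to\infty$, RESERVE is $\bigl(1+O(\alpha^{2-\alpha/4})\bigr)\alpha^\alpha$-competitive on every network, with an absolute implied constant. Conversely, for every $\alpha>1$ and $c<\alpha^\alpha$, there is an acyclic network on which no randomized online algorithm is $c$-competitive, even if all weights and all operation sizes equal one.*

Section 4.1 bounds the cost of RESERVE by its bills, and Section 4.2 bounds the bills by the dual function. Section 4.3 constructs the hard network. The pieces are combined in Section 4.4.

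Let $B_j$ be the bill of job $j$, and let $B=\sum_jB_j$. Following the three terms of (4), write $B=W+\kappa S+\Pi$. Unless stated otherwise, $L$ and $Y$ denote the final functions.

### 4.1 From the Schedule to the Bills

▶ **Lemma 5.** *We have $\mathcal E(L)\le\mu\Pi+\alpha KS\le\mu B$.*

**Proof.** Apply Proposition 2(a) each time a load $z$ is added to $L$. Then use $\mathcal E(z)=\sum_vp_v(\rho)^\alpha D^{1-\alpha}\le p(\rho)^\alpha D^{1-\alpha}$. The second inequality holds because $\kappa\ge\alpha K$ and $\mu\ge1$. ◀

The next lemma shows that the actual speed rarely exceeds $\nu L$ by much.

▶ **Lemma 6.** *We have $\mathcal E(Y-\nu L)\le\alpha K\theta^{1-\alpha}S$.*

**Proof.** Consider one arrival, and let $Z$ be the value of $Y-\nu L$ just after step 1. Before the arrival, this value was $Z+\nu z$.

Suppose that $u$ is uniform on $[0,(1-\theta)D]$. The plans $x^u$ are time shifts of one another and lie inside the reserved interval. Hence $\mathbb E\,x^u\le z/(1-\theta)$ pointwise. Each of them also satisfies $\mathcal E(x^u)=\theta^{1-\alpha}p(\rho)^\alpha D^{1-\alpha}$. Proposition 2(a), followed by convexity, gives

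$$\begin{aligned}\mathbb E\,\mathcal E(Z+x^u)&\le\mathcal E(Z)+\langle\alpha Z_+^{\alpha-1},\nu z\rangle+\alpha K\theta^{1-\alpha}p(\rho)^\alpha D^{1-\alpha}\\&\le\mathcal E(Z+\nu z)+\alpha K\theta^{1-\alpha}p(\rho)^\alpha D^{1-\alpha}.\end{aligned}$$

The choice in step 2 is at least as good as this average. Summing over all arrivals proves the claim. ◀

▶ **Lemma 7.** *The cost of RESERVE is at most $\mu^2\nu^\alpha B$.*

**Proof.** The weighted flow time is at most $W$. Since $Y\le\nu L+(Y-\nu L)_+$, Proposition 2(b) and the last two lemmas give

$$\mathcal E(Y)\le\mu\nu^\alpha(\mu\Pi+\alpha KS)+\alpha K^2\theta^{1-\alpha}S\le\mu^2\nu^\alpha(\Pi+\kappa S).\qquad◀$$

### 4.2 From the Bills to the Dual Function

Let $\varphi=\alpha L^{\alpha-1}$ be the final marginal price. We evaluate the dual function at

$$\delta=\alpha^{1-\alpha},\qquad\lambda=\delta\,(\varphi+\delta\,\mathcal M\varphi),\qquad\beta=\kappa\delta^\alpha.$$

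The leading term $\delta\varphi$ corresponds to the discounted price of [14]. The correction pays for the first part of a stretched reservation.

▶ **Lemma 8.** *Every plan $x$ for job $j$ satisfies $\delta B_j\le w_jF(x)+\beta\mathcal E(x)+\langle\lambda,x\rangle$.*

**Proof.** Let $x$ have route $\rho$ and flow time $F$. The algorithm could have chosen the reservation $(\rho,F/\delta)$, so it suffices to bound the three terms of that bill.

The first term is $w_jF/\delta$. By (1), the second is at most $\kappa\delta^{\alpha-1}\mathcal E(x)=\beta\mathcal E(x)/\delta$.

For the third term, let $\psi$ be the marginal price just before $j$ arrives. Then $\psi\le\varphi$, and each $\psi_v$ is nonincreasing on $[r_j,\infty)$. Split the reserved interval at $r_j+F$. For every $t\in[r_j,r_j+F]$, this gives

$$\frac\delta F\int_{r_j}^{r_j+F/\delta}\psi_v\;\le\;\frac\delta F\int_{r_j}^{r_j+F}\psi_v+\psi_v(r_j+F)\;\le\;\delta\,\mathcal M\varphi_v(t)+\varphi_v(t)=\frac{\lambda_v(t)}\delta .$$

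Multiply by $x_v(t)$, integrate over $t$, and sum over $v$. Since $\int x_v=p_v(\rho)$, the left side becomes the third term of the bill. The right side becomes $\langle\lambda,x\rangle/\delta$. ◀

▶ **Lemma 9.** *We have $g_\beta(\lambda)\ge\alpha^{-\alpha}\bigl(\alpha-(\alpha-1)\mu(1+2\alpha\delta)^q\bigr)B$.*

**Proof.** By Lemma 8, the job terms of $g_\beta(\lambda)$ sum to at least $\delta B=\alpha\cdot\alpha^{-\alpha}B$. For the remaining term, note that $\delta^q=\alpha^{-\alpha}$ and $\|\varphi/\alpha\|_q^q=\mathcal E(L)$. Inequality (3) and Lemma 5 then yield

$$\|\lambda/\alpha\|_q^q\le\alpha^{-\alpha}(1+2\alpha\delta)^q\,\mathcal E(L)\le\alpha^{-\alpha}(1+2\alpha\delta)^q\mu B.\qquad◀$$

### 4.3 A Network in Which Waiting Does Not Help

The hard input has $k$ levels of jobs on widely separated time scales. Each route begins with a long private path, which forces the algorithm to commit before it knows where the faster jobs will appear. The route then crosses so many shared servers that, at any moment, a typical fraction of them is crowded.

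**Parameters.** We are given $\varepsilon\in(0,1)$ and positive integers $k,A,N,H$ with $H>N$. We are also given rates $f_1,\dots,f_k\in(0,1]$ and prices $\lambda_1,\dots,\lambda_k\ge0$ with $\lambda_1>0$. Put $\bar\lambda_n=\frac1n\sum_{i\le n}\lambda_i$. Choose the following, in this order.

- An integer $Q\ge H/\varepsilon$. Let $T_n=Q^{n-1}$ and $T=T_{k+1}$.
- A number $\eta>0$ such that $1/\eta$ is an integer and $\eta(H+1)\le\varepsilon\min_nf_n$. Let $a_n=\lfloor f_nT_n/\eta\rfloor$.
- A large integer $m$, to be fixed in Lemma 11. Let $\ell_n=ma_n$ and $\ell=\max_n\ell_n$.
- An integer $b\ge\ell/\varepsilon$.

Every operation has work $\eta/m$.

**Servers and ranks.** The shared servers form $b+\ell\le(1+\varepsilon)b$ layers of $k$ servers each. An *$n$-period* is an interval $[iT_n,(i+1)T_n)\subseteq[0,T)$ with integer $i$.

In each layer, independently, we maintain sets $U_k\supset\dots\supset U_1$ with $|U_n|=n$, where $U_k$ is the whole layer. At the start of each $n$-period, a uniformly random server of $U_n$ receives *rank* $n$, and the other servers of $U_n$ form $U_{n-1}$. Simultaneous draws are made in decreasing order of $n$.

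Thus $U_n$ is constant during each $(n+1)$-period, and each layer always has exactly one server of each rank. A server of rank $i$ has price $\lambda_i$. After time $T$, all prices are zero.

**Jobs.** For each $n\le k$, we release $b$ jobs of *level* $n$ at the start of every $n$-period, except for the last $H$ such periods within each $(n+1)$-period. The number of level-$n$ jobs is therefore between $(1-\varepsilon)bT/T_n$ and $bT/T_n$.

The $i$-th job of such a batch must visit the layers $i,i+1,\dots,i+\ell_n-1$ in order. In each layer, it may use any server that belongs to $U_n$ at its release. We divide these shared operations into $a_n$ *segments* of $m$ consecutive operations, so that each segment has work $\eta$.

Before its shared operations, a route traverses a path of private servers with total work $AT_n$. There is a separate private path for every job and every possible sequence of shared servers. The first server of a route thus determines the whole route. The network is acyclic and does not depend on the random draws.

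▶ **Lemma 10.** *For every outcome of the draws, there is a schedule in which no two jobs use a server at the same time, and every level-$n$ job has flow time $(N+1)T_n$. Such a job runs for time $NT_n$ at speed $A/N$ on its private path, and for time $T_n$ at speed at most $f_n$ on shared servers.*

**Proof.** A batch spends $N$ periods on its private paths. In the next $n$-period, it uses the servers that have rank $n$ in that period. These servers are allowed, because $N<H$ implies that $U_n$ has not changed since the release.

The jobs of the batch advance in lockstep at speed $\eta a_n/T_n\le f_n$, so they are always in different layers. Different batches of one level use different periods, and different levels use different ranks. ◀

Now fix a deterministic online algorithm and a level-$n$ job released at time $r$. Let $\tau$ be the time at which its processing begins. Call the job *rushed* if it finishes its private path by time $\tau+T_n$, and *late* if its flow time exceeds $HT_n$. Its *toll* is its work on shared servers, each unit weighted by the price at the time of processing.

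▶ **Lemma 11.** *If $m$ is large enough, then for every deterministic online algorithm, each level-$n$ job is, with probability at least $1-\varepsilon$, rushed, late, or charged a toll of at least $(1-\varepsilon)^2f_n\bar\lambda_nT_n$.*

**Proof.** The window $[r,r+HT_n)$ lies in a single $(n+1)$-period. Let $I$ be a 1-period in this window, and let $t_I$ be the start of the $n$-period containing $I$. Prices are constant during $I$. Call a pair of $I$ and a segment *bad* if $\tau<t_I$ and the average price of the segment's servers during $I$ is below $(1-\varepsilon)\bar\lambda_n$.

Condition on all draws made before $t_I$. They determine whether $\tau<t_I$. If so, they also determine the sets $U_n$ and the job's route. The ranks $1,\dots,n$ during $I$ are drawn at time $t_I$ or later. In each layer, independently, they form a uniformly random ordering of $U_n$.

The $m$ prices in a segment are therefore independent and uniform on the list $\lambda_1,\dots,\lambda_n$. By Chebyshev's inequality, the pair is bad with probability at most $\max_i\lambda_i^2/(m\varepsilon^2\bar\lambda_n^2)$. There are $HT_na_n$ pairs, a number that does not depend on $m$. So for large $m$, with probability at least $1-\varepsilon$ no pair is bad.

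Suppose that no pair is bad and that the job is neither rushed nor late. All its shared work is then done inside the window and after time $\tau+T_n$. Hence every 1-period $I$ containing such work has $t_I>\tau$.

Segments are processed one after another, so at most $HT_n$ of them straddle an integer time. Each of the others lies in a single 1-period and contributes at least $\eta(1-\varepsilon)\bar\lambda_n$ to the toll. Finally,

$$\eta(a_n-HT_n)\ge f_nT_n-\eta(H+1)T_n\ge(1-\varepsilon)f_nT_n.\qquad◀$$

### 4.4 Deriving the Matching Bounds

**Proof of Theorem 4.** For the upper bound, let $\alpha\ge8$. Then $\delta\le\theta$, and as $\alpha\to\infty$,

$$\mu=1+O(\alpha\theta),\qquad(1+2\alpha\delta)^q=1+O(\alpha\theta),\qquad\mu^2\nu^\alpha=1+O(\alpha^2\theta).$$

Moreover, $\kappa\le2\alpha(4/\theta^3)^{\alpha-1}$ and $4\delta/\theta^3=4\alpha^{1-\alpha/4}\le1$. It follows that $\beta=\kappa\delta^\alpha\le2\alpha\delta$. Lemma 9 and Proposition 1 now give

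$$\bigl(1-O(\alpha^2\theta)\bigr)\,\alpha^{-\alpha}B\le g_\beta(\lambda)\le(1+2\alpha\delta)\,\mathrm{OPT}.$$

Together with Lemma 7 and $\alpha^2\theta=\alpha^{2-\alpha/4}$, this proves the first claim.

For the lower bound, fix $\alpha>1$, $k$ and $\varepsilon$. Use the network of Section 4.3 with

$$f_n=n^{-1/\alpha},\qquad y_i=\sum_{n=i}^k\frac{f_n}n,\qquad\lambda_i=\alpha y_i^{\alpha-1}.$$

Choose $A$ with $A^\alpha\ge\max_nf_n\bar\lambda_n$, and then $N$ with $A^\alpha N^{1-\alpha}\le\varepsilon$. Give all jobs the weight $w=\varepsilon/(N+1)$, and choose $H>N$ with $wH\ge A^\alpha$.

In the schedule of Lemma 10, a level-$n$ job costs at most $(f_n^\alpha+2\varepsilon)T_n$. Writing $h_k=\sum_{n\le k}1/n$, every outcome therefore satisfies

$$\mathrm{OPT}\le bT\,(h_k+2k\varepsilon).\tag{5}$$

Now consider a deterministic online algorithm. Charge each job its weighted flow time, the energy on its private path, and its toll. A late level-$n$ job is charged at least $wHT_n\ge A^\alpha T_n$. A rushed one is charged at least $A^\alpha T_n$, by Jensen's inequality. By Lemma 11, the expected charge of each level-$n$ job is thus at least $(1-\varepsilon)^3f_n\bar\lambda_nT_n$.

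By (2), a shared server of rank $i$ running at speed $s$ consumes power at least $\lambda_is-(\alpha-1)y_i^\alpha$. Summed over servers and integrated over time, the terms $\lambda_is$ are exactly the tolls. Also,

$$\sum_nf_n\bar\lambda_n=\sum_i\lambda_iy_i=\alpha\sum_iy_i^\alpha.$$

The expected cost of the algorithm is therefore at least

$$bT\,\Bigl((1-\varepsilon)^4\alpha-(1+\varepsilon)(\alpha-1)\Bigr)\sum_{i=1}^ky_i^\alpha.\tag{6}$$

Averaging over its coins shows that (6) also holds for a randomized algorithm. Hence its expected cost is at least (6) on some fixed input. As $\varepsilon\to0$, the quotient of (6) and (5) tends to $\sum_iy_i^\alpha/h_k$.

Comparison with an integral gives $y_i\ge\alpha i^{-1/\alpha}\bigl(1-(i/k)^{1/\alpha}\bigr)$. By Bernoulli's inequality and $\sum_{i\le k}i^{1/\alpha-1}\le\alpha k^{1/\alpha}$,

$$\sum_{i=1}^ky_i^\alpha\ge\alpha^\alpha\sum_{i=1}^k\frac{1-\alpha(i/k)^{1/\alpha}}i\ge\alpha^\alpha(h_k-\alpha^2).$$

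Taking $k$ large and then $\varepsilon$ small makes the ratio exceed $c$.

It remains to normalize the instance. Let $\zeta=\eta/m$. Divide all work by $\zeta$, multiply all times by $\sigma=w^{1/\alpha}/\zeta$, and replace the weights by one. This multiplies both the weighted flow time and the energy of every schedule by $\sigma/w$. The ratio is unchanged, and all weights and operation sizes now equal one. ◀

The same construction applies to networks without speed scaling.

▶ **Corollary 12.** *Consider total flow time for unit packets with lists of allowed routes. Let the online servers have speed $s$ and the offline servers speed one. For all constants $s,c\ge1$, there is an acyclic network on which no randomized algorithm is $c$-competitive.*

**Proof.** Choose $k$ and $\varepsilon$ such that $\Delta=(1-\varepsilon)^4h_k-(1+\varepsilon)s>0$. Take $f_n=1$, $A=N>s$, $\lambda_1=H$, and $\lambda_i=0$ for $i>1$. By Lemma 10, the offline flow time is at most $k(N+1)bT$.

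No job can be rushed, and a late level-$n$ job has flow time at least $HT_n\ge\bar\lambda_nT_n$. By Lemma 11, the expected sum of all flow times and tolls is at least $(1-\varepsilon)^4h_kHbT$. Only one server per layer has a positive price at any time, so the tolls sum to at most $(1+\varepsilon)sHbT$.

The expected flow time is thus at least $\Delta HbT$, and $H$ can be arbitrarily large. Scaling work and time by a common factor gives unit packets. ◀

## 5 Conclusion

The worst-case competitive ratio of network speed scaling is bounded independently of the network, and its optimal value is $(1+o(1))\alpha^\alpha$ with or without randomization. In [14], the constant $\alpha^\alpha$ is the exact ratio of one particular primal-dual algorithm. For networks, it turns out to be a limit on all online algorithms, and discounted marginal prices attain it asymptotically.

Two questions remain open. First, we have not determined the exact ratio for a fixed exponent. For $\alpha=2$, our bounds are $4$ and $3+2\sqrt2$. Second, our lower bound uses large networks with explicit route lists, in which the first hop commits a job to its entire route. The upper bounds also cover prescribed routes and free choice among all source-destination paths, but smaller ratios may be possible in those cases.
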